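\documentclass[prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bb}{\mathbf{b}}

\begin{document}
\title{Anisotropy Barriers and the Growth Law of Ising-like Spin Glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the effect of a strong single-ion anisotropy $K$ on the slow
dynamics of a Heisenberg spin glass from its stochastic Landau-Lifshitz
equation. Through temperature cycles and field changes, the system follows
an explicit kinetic Ising spin glass, with a relative entropy per spin of
order $T/K$ at all ages and for all sizes. In the overdamped case, the slow
relaxation times of the two systems also agree within a factor $1+O(T/K)$,
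again for all sizes. The anisotropy thus enters the growth law through a
barrier $K$ that does not depend on the length scale, and through a small
renormalization of the couplings. Fitted by the usual crossover expression,
such a law yields both a high barrier and a nearly vanishing barrier
exponent, a combination reported in an Ising compound and left unexplained.
\end{abstract}

\maketitle

A spin glass (SG) cooled below its freezing temperature $T_g$ keeps evolving
for as long as one observes it. This aging is commonly described by the growth
of a coherence length $\ell$, which can be probed by changing the magnetic
field~\cite{Joh99} or by cycling the temperature~\cite{Dupuis01}. Bert
\emph{et al.}~\cite{Bert04} fitted both kinds of experiments with one
crossover law~\cite{Bouchaud01,Fisher88},
\begin{equation}
t=\tau_0\,\ell^{z_c}\exp\left(\Delta(T)\ell^\psi/T\right),\qquad
\Delta(T)=\Upsilon_0T_g(1-T/T_g)^{\psi\nu_c},
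\label{cross}
\end{equation}
where $z_c$ and $\nu_c$ are critical exponents. The parameters vary strongly
with the spin anisotropy, from $(\Upsilon_0,\psi)=(0.7,1.55)$ in Ag:Mn to
$(14.5,0.03)$ in the Ising compound Fe$_{0.5}$Mn$_{0.5}$TiO$_3$. These authors
left open why a strong single spin anisotropy should raise the barriers and
suppress their exponent at once. Simulations have since reproduced the field
change experiment~\cite{Janus17} and matched the aging rate of
Cu:Mn~\cite{Janus18} (see~\cite{Dahlberg25} for a review). They use strictly
Ising spins, however, so that the anisotropy energy does not appear in them.
How does this energy enter the growth law? Does a macroscopic system of
anisotropic vector spins keep following an Ising dynamics over arbitrarily
long waiting times?

In this letter we answer both questions for strong anisotropy by proving two
results, one on aging and one on relaxation times. The physical idea is an old
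one. An isolated anisotropic moment flips at the N\'eel-Brown
rate~\cite{Brown63}, and this rate is used as an empirical time unit for
interacting nanoparticles~\cite{Wandersman08,Nakamae12}. Reductions of
metastable dynamics to Markov chains are also well established for a fixed
number of wells~\cite{Bovier05,Berglund07,Berglund23}. They require that the
whole system equilibrate between two jumps. This fails in a macroscopic
sample, where a finite fraction of the spins is crossing a barrier at every
instant. What is new here, to our knowledge, is a reduction whose error grows
neither with the size nor with the age, for exchange couplings of any strength
compared with $T$, and hence below $T_g$.

We consider $N$ classical unit vectors $\bS_i$, with components $z_i$ along
the easy axis $\hat{\mathbf z}$ and energy
\begin{equation}
\cH=-\sum_{i<j}J_{ij}\,\bS_i\cdot\bS_j-H\sum_iz_i-K\sum_iz_i^2 .
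\end{equation}
We set $\beta=1/T$ and $\kappa=K/T$, and write $P$ for the Gibbs measure and
$P(f)$ for its averages. In units of $\tau_0$, the stochastic Landau-Lifshitz
dynamics has the generator $L+A$, with
\begin{equation}
L=\sum_i\left(\nabla_i^2-\beta\nabla_i\cH\cdot\nabla_i\right),\qquad
A=g\beta\sum_i(\bS_i\times\nabla_i\cH)\cdot\nabla_i .
\end{equation}
Gradients are taken on the sphere and $g$ is the ratio of precession to
damping. The couplings are arbitrary, provided that
$\beta(|H|+\sum_j|J_{ij}|)\le B$ for all $i$, where $B$ is any fixed number.
The temperature and the field may vary in time in a continuous, piecewise
smooth way, at the speed $v=(|\dot T|+|\dot H|)/T$, with $T$ staying within a
fixed factor of its initial value. The letter $C$ and the symbol $O(\cdot)$
refer to constants that depend only on $B$, $g$ and this factor, and $\kappa$
is assumed to exceed such a constant.

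To define Ising variables, we assign to a spin the value $\pm1$ with
probability
\begin{equation}
\phi_\pm(z)=\frac12\left[1\pm
\frac{\mathrm{erf}(\sqrt\kappa\,z)}{\mathrm{erf}\sqrt\kappa}\right].
\end{equation}
This is the sign of $z$ except in a narrow band around the equator. Let
$\phi_\sigma=\prod_i\phi_{\sigma_i}(z_i)$. An Ising configuration $\sigma$ has
the equilibrium weight $\nu(\sigma)=P(\phi_\sigma)$, and
$P_\sigma=P\phi_\sigma/\nu(\sigma)$ describes the vibrations around it. If
$\sigma^i$ denotes $\sigma$ with spin $i$ reversed, our kinetic Ising model
has the flip rates
\begin{equation}
w_i(\sigma)=\gamma\sqrt{\nu(\sigma^i)/\nu(\sigma)},\qquad
\gamma=\frac{2}{\sqrt\pi}\,\kappa^{3/2}e^{-\kappa}.
\label{rates}
\end{equation}
It is the Edwards-Anderson model up to small corrections, since we shall find
\begin{equation}
\ln\frac{w_i(\sigma)}{\gamma}
=-\beta\sigma_i\Big(mH+m^2\sum_jJ_{ij}\sigma_j\Big)+O(\kappa^{-2}),
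\qquad m=1-\frac1{2\kappa}.
\label{EA}
\end{equation}

The first result concerns aging. Let both systems start from equilibrium, for
instance above $T_g$, and undergo the same protocol. Let $p_t$ be the law of
the vector spins and $\rho_t$ that of the Ising spins. The Ising prediction
for $p_t$ is $\tilde p_t=\sum_\sigma\rho_t(\sigma)P_\sigma$, and we measure
its error by the relative entropy $D(t)=\int\tilde p_t\ln(\tilde p_t/p_t)$.
\emph{For every $N$, every set of couplings and every $t$,}
\begin{equation}
\frac{D(t)}{N}\le C\int_0^t\left(\frac v\kappa+\kappa v^2\right)dt'.
\label{aging}
\end{equation}
\emph{Moreover, during a stop $[t_a,t_b]$ at fixed $T$ and $H$,}
\begin{equation}
D(t_b)-D(t_a)\le\frac C\kappa
\left[\int_{t_a}^{t_b}\dot\Sigma\,dt+\frac{\dot\Sigma(t_a)}{\gamma}\right],
\label{stop}
\end{equation}
\emph{where $\dot\Sigma$ is the entropy production rate of the Ising model.}
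The waiting times do not appear in Eq.~(\ref{aging}). A quench followed by a
temperature cycle and a field change gives $D/N=O(T/K)$ at all later times, as
long as the ramps obey $v\le\kappa^{-2}$, which allows ramps as short as about
$\kappa^2\tau_0$. The bound carries over to any intensive observable $F$ whose
fluctuations satisfy $\ln p_t(e^{xN[F-p_t(F)]})\le N\chi x^2/2$ for all real
$x$. Indeed, the variational formula for $D$ then gives
$|\tilde p_t(F)-p_t(F)|\le(2\chi D/N)^{1/2}$.

The second result concerns the relaxation times $t_1\ge t_2\ge\dots$, which are
the inverse nonzero eigenvalues of $-L$ (here $g=0$). Let $\bar t_k/\gamma$ be
those of the Ising model, with $\bar t_k=0$ for $k\ge2^N$. \emph{For every
$N$, every set of couplings and every $k\ge1$,}
\begin{equation}
\left|t_k-\frac{\bar t_k}{\gamma}\right|\le
\frac C\kappa\,\frac{\bar t_k}{\gamma}+C\kappa .
\label{spectrum}
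\end{equation}
The trial function $\sigma_1$ shows that $\bar t_1\ge1/C$, so the last term is
negligible for $k=1$. Let us define the growth law by the longest relaxation
time $t(\ell,T)$ of a block of side $\ell$. Then, uniformly in $\ell$,
\begin{equation}
t(\ell,T)=\tau_0\,\frac{\sqrt\pi}{2}\Big(\frac TK\Big)^{3/2}e^{K/T}\;
\bar t(\ell,T)\,\big[1+O(T/K)\big],
\label{growth}
\end{equation}
where $\bar t(\ell,T)$ is the growth law of the Ising model with unit attempt
rate. No form is assumed for $\bar t$.

\bigskip
The derivation starts with \emph{one spin in one well}. Given the others, spin
$i$ has under $P$ the law
$Q_\bb\propto e^{\kappa z^2+\bb\cdot\bS}dz\,d\varphi$, where $\varphi$ is the
azimuth and $\bb=\bb_i=\beta(H\hat{\mathbf z}+\sum_jJ_{ij}\bS_j)$ has length at
most $B$. Under $P_\sigma$ it has the ``well law''
$\phi_{\sigma_i}Q_\bb/Z_{\sigma_i}(\bb)$, with $Z_\pm(\bb)=Q_\bb(\phi_\pm)$. By
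symmetry we take $\sigma_i=+1$ and put $\omega=\phi_+e^{\kappa z^2}$. This
weight increases with $z$. That is evident for $z>0$, and for $z<0$ it follows
from $\omega\propto\int_0^{1-|z|}e^{-\kappa(2|z|x+x^2)}dx$. Since
$\omega(0)=1/2$, we get
\begin{equation}
\min(\phi_+,\phi_-)\le\tfrac12e^{-\kappa z^2}.
\label{tail}
\end{equation}
Near the pole, with $x=1-z$, the azimuthal average of $e^{\bb\cdot\bS}$ is
$e^{b_z}[1-b_zx+b_\perp^2x/2+O(x^2)]$. Laplace's method therefore gives
\begin{equation}
\int\phi_\pm e^{\kappa z^2+\bb\cdot\bS}dz\,d\varphi
=\zeta\,\exp\Big(\pm mb_z+\frac{b_\perp^2}{4\kappa}+O(\kappa^{-2})\Big),
\qquad \zeta=\frac{\pi e^\kappa}{\kappa}[1+O(\kappa^{-1})],
\label{laplace}
\end{equation}
with $\zeta$ independent of $\bb$. It also shows that, in a well law, $x$ has
mean $1/2\kappa+O(\kappa^{-2})$ and mean square $O(\kappa^{-2})$, while
$\bS-\hat{\mathbf z}$ has mean and mean square $O(\kappa^{-1})$.

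Up to a factor independent of $\sigma_i$, the weight $\nu(\sigma)$ is the
average of Eq.~(\ref{laplace}) in the system with spin $i$ removed and the
others in their wells. In that average, $b_z$ has mean
$\beta(H+m\sum_jJ_{ij}\sigma_j)+O(\kappa^{-2})$ and variance $O(\kappa^{-2})$,
and $b_\perp^2$ has mean $O(\kappa^{-1})$. This proves Eq.~(\ref{EA}), and in
particular $\gamma/C\le w_i\le C\gamma$.

We need two more properties of a well law. The first is the Poincar\'e
inequality $\Var f\le C\kappa\langle|\nabla f|^2\rangle$. Every spherical cap
has a Neumann gap of at least 1. For modes that depend on $\varphi$, this
follows from $1/(1-z^2)\ge1$. For the others it is the bound $\pi^2/l^2$ for a
concave weight, here the sine of the polar angle, on an interval of length
$l\le\pi$~\cite{Payne60}. Let $f_0$ be the mean of $f$ on the small cap
$z\ge1-1/\kappa$. On any larger cap the ratio of areas is at most $2\kappa$,
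so that $\int(f-f_0)^2\le(1+2\kappa)\int|\nabla f|^2$. Now
$\min[\omega(z),\omega(1-1/\kappa)]$ is a positive combination of indicators
of such caps, and it differs from $\omega e^{\bb\cdot\bS}$ by a bounded
factor. The inequality follows. The second property is that, during a ramp,
\begin{equation}
\big\langle[\partial_t\ln(\omega e^{\bb\cdot\bS})-\dot\kappa]^2\big\rangle
\le Cv^2 .
\label{ramp}
\end{equation}
Indeed $\kappa(1-z^2)$ has a bounded mean square and $|\partial_t\bb|\le Cv$.
Finally, $|\kappa\partial_\kappa\ln\phi_+|$ is at most $C$ for $z>0$, and at
most $\kappa$ on the exponentially rare set $z<0$.

\bigskip
We next treat \emph{all the spins in their wells}. A change $\delta\bb$ of the
field changes a well law by at most $C\kappa^{-1/2}|\delta\bb|$ in total
variation, because $\langle|\bS-\hat{\mathbf z}|\rangle\le C\kappa^{-1/2}$. The
influence of spin $j$ on the conditional law of spin $i$ is thus at most
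$M_{ij}=C\kappa^{-1/2}\beta|J_{ij}|$. For large $\kappa$, the row sums of this
symmetric matrix are below $1/2$. Each $P_\sigma$ therefore satisfies
Dobrushin's weak dependence condition, even when $P$ is deep in the SG phase.

Two known theorems apply under this condition. The first~\cite{Wu06} bounds the
variance by twice the sum of the single-spin conditional variances, whence
\begin{equation}
\Var_\sigma f\le2\sum_iP_\sigma(\Var_if)\le C\kappa\,P_\sigma(|\nabla f|^2).
\label{poincare}
\end{equation}
Write $\osc_jf$ for the largest change of $f$ when only $\bS_j$ varies. If
some functions $R_i$ obey $\osc_jR_i\le C\beta|J_{ij}|$, the first inequality
gives $\Var_\sigma(\sum_ix_iR_i)\le C\sum_ix_i^2$ for all real $x_i$. Choosing
$x_i=\Cov_\sigma(R_i,f)$ and using the Cauchy-Schwarz inequality, we obtain
\begin{equation}
\sum_i\Cov_\sigma(R_i,f)^2\le C\,\Var_\sigma f
\le C\kappa\,P_\sigma(|\nabla f|^2).
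\label{cov}
\end{equation}

The second is Dobrushin's comparison theorem~\cite{Georgii}. If the
conditional laws of another measure $P'$ differ from those of $P_\sigma$ by at
most $d_k$ in total variation at site $k$, then
$|P'(f)-P_\sigma(f)|\le\sum_{jk}\osc_jf\,[(1-M)^{-1}]_{jk}\,d_k$. We apply it to
$\nu(\sigma^i)/\nu(\sigma)=P_\sigma(r_i)$, where
$r_i=Z_{-\sigma_i}(\bb_i)/Z_{\sigma_i}(\bb_i)$ has
$\osc_jr_i\le C\beta|J_{ij}|$. Reversing $\sigma_j$ alters only the conditional
law at site $j$. By Eq.~(\ref{ramp}), a time step $dt$ alters every
conditional law, and $r_i$ itself, by at most $Cv\,dt$. Hence, for $j\ne i$,
\begin{equation}
|w_i(\sigma^j)-w_i(\sigma)|\le\gamma\,\epsilon_{ij},\qquad
\Big|\partial_t\ln\frac{\nu(\sigma^i)}{\nu(\sigma)}\Big|\le Cv ,
\label{local}
\end{equation}
where $\epsilon=C\beta|J|(1-M)^{-1}$ is symmetric with bounded row sums. For
couplings of finite range, $\epsilon_{ij}$ decays exponentially with distance,
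so the corrections in Eq.~(\ref{EA}) are short ranged.

\bigskip
We now come to \emph{the crossing of the barrier}. A transition $e=(i,\eta)$
is specified by a site $i$ and by the values $\eta$ of the other Ising spins.
For a function $u(\sigma)$ we put $\delta_eu=u(+,\eta)-u(-,\eta)$. With
$\phi_\eta=\prod_{j\ne i}\phi_{\eta_j}(z_j)$, the Dirichlet forms of the two
dynamics are
\begin{gather}
\cD(u)=\sum_ea_e(\delta_eu)^2,\qquad
a_e=\gamma\sqrt{\nu(+,\eta)\nu(-,\eta)},\\
\cE(f)=P(|\nabla f|^2)=\sum_e\cE_e(f),\qquad
\cE_e(f)=P(\phi_\eta|\nabla_if|^2).
\end{gather}
We use $\cE_e(f,f')$ for the associated bilinear form. Let
$\nu_e=P(\phi_\eta)$, and let $\langle\cdot\rangle_e$ be the average with
respect to $P\phi_\eta/\nu_e$. Under this measure, every spin $j\ne i$ has a
well law given the others. Thus $\langle\Phi(\bb_i)\rangle_e$ equals
$\Phi(\bar\bb)+O(\kappa^{-1})$ for any fixed smooth $\Phi$, where
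$\bar\bb=\beta(H+\sum_jJ_{ij}\eta_j)\hat{\mathbf z}$. Since
$\nu(\pm,\eta)=\nu_e\langle Z_\pm\rangle_e$, Eq.~(\ref{laplace}) yields
\begin{equation}
a_e=\nu_e\,\Gamma(\bar\bb)\,[1+O(\kappa^{-1})],\qquad
\Gamma(\bb)=\frac{\gamma}{2\cosh b_z}.
\label{ae}
\end{equation}

At fixed values of the other spins, put $f_\pm=Q_\bb(f\phi_\pm)/Z_\pm$. With
$I_0$ the modified Bessel function, we claim that
\begin{align}
Q_\bb(|\nabla\phi_+|^2)&\le(1+C/\kappa)\,I_0(b_\perp)\,\Gamma(\bb),
\label{cap}\\
\Gamma(\bb)\,(f_+-f_-)^2&\le(1+C/\kappa)\,I_0(b_\perp)\,Q_\bb(|\nabla f|^2).
\label{md}
\end{align}
The first line is a Gaussian integral around the equator, divided by the
normalization $\mathcal Z=(2\pi e^\kappa/\kappa)\cosh b_z\,[1+O(\kappa^{-1})]$
of $Q_\bb$. The second is a mean-difference estimate of the type used in
Ref.~\cite{Menz14}. To prove it, let $f^*_\pm$ be the uniform averages of $f$
over the bands $1/2\le\pm z\le3/4$. Integrating along meridians and applying
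the Cauchy-Schwarz inequality, we have
\begin{equation}
(f_+^*-f_-^*)^2\le Q_\bb(|\nabla f|^2)\;\frac{\mathcal Z}{4\pi^2}
\int_{|z|\le3/4}\frac{e^{-\kappa z^2-\bb\cdot\bS}}{1-z^2}\,dz\,d\varphi .
\end{equation}
The factor multiplying $Q_\bb(|\nabla f|^2)$ equals
$[1+O(\kappa^{-1})]I_0(b_\perp)/\Gamma(\bb)$. The uniform law on a band has a
density at most $Ce^{3\kappa/4}/\kappa$ with respect to the corresponding well
law. By the Poincar\'e inequality,
$(f_\pm^*-f_\pm)^2\le Ce^{3\kappa/4}Q_\bb(|\nabla f|^2)$. As
$e^{3\kappa/4}\Gamma$ is exponentially small, Eq.~(\ref{md}) follows.

Define $\Lambda_e(f)=\langle f_+-f_-\rangle_e$, and let $\phi_\pm$ now stand
for $\phi_\pm(z_i)$. Averaging over the other spins, with Eq.~(\ref{ae}) and
the Cauchy-Schwarz inequality, gives the first two of the bounds
\begin{equation}
\cE_e(\phi_+)\le\Big(1+\frac C\kappa\Big)a_e,\qquad
a_e\Lambda_e(f)^2\le\Big(1+\frac C\kappa\Big)\cE_e(f),\qquad
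\Lambda_e(\phi_+)\ge1-\frac C\kappa .
\label{three}
\end{equation}
The third holds because $Q_\bb(\phi_+\phi_-)\le C\kappa e^{-\kappa}$ by
Eq.~(\ref{tail}). The second bound says that $a_e\Lambda_e(f)=\cE_e(q,f)$ for
some $q$ in the Hilbert space defined by $\cE_e$, with
$\cE_e(q)\le(1+C/\kappa)a_e$. Expanding the square, the three bounds give
$\cE_e(\phi_+-q)\le Ca_e/\kappa$, that is,
\begin{equation}
|\cE_e(\phi_+,f)-a_e\Lambda_e(f)|^2\le\frac C\kappa\,a_e\,\cE_e(f).
\label{key}
\end{equation}

The precession obeys a similar bound. We have
$e^{\bb\cdot\bS}A\phi_+=\pm g\,\phi_+'\,
\partial_\varphi(e^{\bb\cdot\bS}-e^{b_zz})$.
An integration by parts in $\varphi$ bounds $|Q_\bb(fA\phi_+)|$ by
$Cb_\perp Q_\bb(|\nabla\phi_+||\nabla f|)$. Since
$\langle b_\perp^2\rangle_e=O(\kappa^{-1})$, Eq.~(\ref{cap}) gives
\begin{equation}
|P(\phi_\eta fA\phi_+)|^2\le\frac C\kappa\,a_e\,\cE_e(f).
\label{prec}
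\end{equation}

Finally we relate $\Lambda_e$ to the coarse-grained function
$\bar f(\sigma)=P_\sigma(f)$. Under $P_{(\pm,\eta)}$, the law of the spins
$j\neq i$ is that of $\langle\cdot\rangle_e$ reweighted by
$Z_\pm/\langle Z_\pm\rangle_e$. The function
$R_i=\langle Z_{\sigma_i}\rangle_e/Z_{\sigma_i}(\bb_i)$ undoes this
reweighting and has $P_\sigma(R_i)=1$. Therefore
\begin{equation}
\delta_e\bar f=\Lambda_e(f)-\Cov_{(+,\eta)}(R_i,f)+\Cov_{(-,\eta)}(R_i,f).
\label{split}
\end{equation}
Such covariance terms are familiar from two-scale
arguments~\cite{Grunewald09}. Here they describe the adjustment of the
neighbors to a flip, and Eq.~(\ref{cov}) bounds their sum with no factor of
$N$.

\bigskip
These estimates give \emph{the relaxation times}. From Eqs.~(\ref{cov}),
(\ref{three}) and (\ref{split}), with $a_e\le C\gamma\nu(\pm,\eta)$, we get
$\cD(\bar f)^{1/2}\le[(1+C/\kappa)^{1/2}+(C\gamma\kappa)^{1/2}]\,\cE(f)^{1/2}$.
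Together with Eq.~(\ref{poincare}), this gives
\begin{equation}
\cD(\bar f)\le(1+C/\kappa)\,\cE(f),\qquad
P(f^2)\le\nu(\bar f^2)+C\kappa\,\cE(f).
\label{down}
\end{equation}
Conversely, to a function $u(\sigma)$ we associate
$U=\sum_\sigma u(\sigma)\phi_\sigma$, whose gradient is
$\nabla_iU=\sum_\eta\phi_\eta\,\delta_eu\,\nabla\phi_+$. Then
\begin{equation}
\cE(U)\le(1+C/\kappa)\,\cD(u),\qquad \nu(u^2)\le P(U^2)+C\,\cD(u).
\label{up}
\end{equation}
The first inequality follows from convexity and Eq.~(\ref{three}). For the
second, note that $\nu(u^2)-P(U^2)$ is the mean variance of $u(\sigma)$ given
the vector spins. The $\sigma_i$ are then independent, so the Efron-Stein
inequality bounds it by
$\sum_e(\delta_eu)^2P(\phi_\eta\phi_+\phi_-)\le C\cD(u)$.

If $\bar f$ is orthogonal to the first $k$ Ising eigenvectors, the constant
included, Eq.~(\ref{down}) gives
$P(f^2)\le[(1+C/\kappa)\bar t_k/\gamma+C\kappa]\,\cE(f)$. This amounts to at
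most $k$ linear constraints on $f$, so the bracket bounds $t_k$ by the min-max
principle. The same argument applied to Eq.~(\ref{up}) gives
$\bar t_k/\gamma\le(1+C/\kappa)t_k+C$. This proves Eq.~(\ref{spectrum}).

\bigskip
To deal with aging, we need \emph{a bound on the Ising dynamics alone}. Let
$u=\rho_t/\nu$, and let $h(x,y)=x\ln(x/y)-x+y$, a convex function which is at
least $(\sqrt x-\sqrt y)^2$. With $x=u(\sigma)$ and $y=u(\sigma^i)$, define
\begin{equation}
\Psi=\sum_i\Psi_i,\qquad\Psi_i=\nu\big(h(x,y)\big),\qquad
X=\sum_i\nu\Big(\frac{(x-y)^2}{y}\Big).
\end{equation}
The entropy production rate $\dot\Sigma=\sum_ea_e\,\delta_eu\,\delta_e\ln u$
lies between $\gamma\Psi/C$ and $C\gamma\Psi$. At a given instant $X$ can be
much larger than $\Psi$, but we show that
\begin{equation}
\dot\Psi\le-\gamma X/C+C\gamma\Psi+CNv .
\label{psi}
\end{equation}
We differentiate the entropy production and pair up moves, as in discrete
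Bakry-\'Emery arguments~\cite{Caputo09,Conforti22}. No high temperature
condition is needed, because we do not ask that $\Psi$ decay.

At fixed $T$ and $H$, $\dot u(\sigma)=\sum_jw_j(\sigma)[u(\sigma^j)-u(\sigma)]$.
The term $j=i$ contributes to $dh(x,y)/dt$ the amount
\begin{equation}
-w_i(\sigma)(x-y)\ln\frac xy-w_i(\sigma^i)\frac{(x-y)^2}{y}
\le-\frac\gamma C\,\frac{(x-y)^2}{y}.
\label{diag}
\end{equation}
For $j\ne i$, let $x'$ and $y'$ be the values of $x$ and $y$ after reversing
$\sigma_j$. Put $w=w_j(\sigma)$, $w'=w_j(\sigma^i)$ and $w_0=\min(w,w')$. By
convexity, the contribution is at most
\begin{equation}
w_0[h(x',y')-h(x,y)]+(w-w_0)(x'-x)\ln\frac xy
+(w'-w_0)(y'-y)\Big(1-\frac xy\Big).
\label{offdiag}
\end{equation}
Both $w-w_0$ and $w'-w_0$ lie in $[0,\gamma\epsilon_{ij}]$. The first term is
at most $w[h(x',y')-h(x,y)]+\gamma\epsilon_{ij}h(x,y)$, and the part
proportional to $w$ has zero average by detailed balance. For the other two
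terms we use, for any $0<\vartheta\le1$,
\begin{align}
(x'-x)\ln(x/y)&\le\vartheta\,(x-y)^2/y+h(x',x)/\vartheta+h(x,y),
\label{el1}\\
(y'-y)(1-x/y)&\le3\,[h(y',y)+h(x,y)].
\label{el2}
\end{align}
To check Eq.~(\ref{el1}), put $r=\ln(x/y)$. Young's inequality bounds the left
side by $[h(x',x)+x(e^{\vartheta r}-1-\vartheta r)]/\vartheta$. For $r\ge0$ we
use $e^{\vartheta r}-1-\vartheta r\le\vartheta^2(e^r-2+e^{-r})$. For $r<0$ we
take Young's inequality at $\vartheta=1$ and use $e^r-1-r\le e^{-r}-1+r$. To
check Eq.~(\ref{el2}), note that its left side is positive only if it has the
form $y(r_1^2-1)(1-r_2^2)$ with $r_1>1>r_2$, where
$\{r_1^2,r_2^2\}=\{y'/y,x/y\}$. In that case
\[
(r_1^2-1)(1-r_2^2)\le(r_1-1)^2+4(r_1-1)(1-r_2)\le3[(r_1-1)^2+(1-r_2)^2].
\]

One flip changes $\nu$ by a bounded factor, so the averages of $h(x',x)$ and
$h(y',y)$ are at most $C\Psi_j$. Averaged and summed over $i$ and $j$, the
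terms (\ref{offdiag}) therefore give at most
$C\gamma(\vartheta X+\Psi/\vartheta)$. For a small fixed $\vartheta$, the part
in $X$ is absorbed by Eq.~(\ref{diag}). It remains to vary $\nu$ at fixed
$\rho$. We have $\nu(\sigma)h=\rho(\sigma)(r-1+e^{-r})$, and $|\dot r|\le Cv$
by Eq.~(\ref{local}). This adds at most $Cv\,\nu(x+y)\le Cv$ to each
$\dot\Psi_i$, which proves Eq.~(\ref{psi}). Upon integration,
\begin{equation}
\int_{t_a}^{t_b}\gamma X\,dt\le C\left[\Psi(t_a)
+\int_{t_a}^{t_b}(\dot\Sigma+Nv)\,dt\right].
\label{intX}
\end{equation}

\bigskip
We can now \emph{compare the two aging processes}. We use the relative entropy
method~\cite{Yau91}. The idea of bounding the accumulated error by the total
dissipation comes from Refs.~\cite{Legoll10,Hilder22}. We have
$\tilde p=PU$, with $U$ built from $u=\rho_t/\nu$ as above. Put
$G=\ln(\tilde p/p)$ and $I=\tilde p(|\nabla G|^2)$, and note that
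\begin{equation}
I=\sum_\sigma\rho(\sigma)P_\sigma(|\nabla G|^2)
\ge\sum_eu_e\,\cE_e(G),\qquad u_e=\min_\pm u(\pm,\eta).
\label{I}
\end{equation}
The Fokker-Planck equation for $p$ gives
$\dot D=-I+\int G\,\partial_t\tilde p-\tilde p\,(LG+AG)$. We insert the master
equation for $\rho$, and use that $L$ is symmetric and $A$ antisymmetric with
respect to $P$. The result is
\begin{equation}
\dot D=-I+\sum_e\delta_eu\,\big[\cE_e(\phi_+,G)-a_e\delta_e\bar G
+P(\phi_\eta GA\phi_+)\big]
+\sum_\sigma\rho(\sigma)\Cov_\sigma(G,\partial_t\ln P_\sigma).
\end{equation}
We replace $\delta_e\bar G$ using Eq.~(\ref{split}), and apply the
Cauchy-Schwarz inequality with $\sum_ea_e(\delta_eu)^2/u_e\le C\gamma X$.
There are three contributions. By Eqs.~(\ref{key}), (\ref{prec}) and
(\ref{I}), the terms without covariances give at most
$(C\gamma XI/\kappa)^{1/2}$. The covariances with $R_i$ give at most
$(C\gamma X)^{1/2}(\gamma\kappa I)^{1/2}$, by Eq.~(\ref{cov}) and
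$a_eu_e\le C\gamma\rho(\pm,\eta)$; this is smaller than the first contribution
since $\gamma\kappa^2\le1$. The last sum is at most $(CNv^2\kappa I)^{1/2}$,
because Eqs.~(\ref{ramp}) and (\ref{poincare}) imply
$\Var_\sigma(\partial_t\ln P_\sigma)\le CNv^2$. Maximizing over $I$, we obtain
\begin{equation}
\dot D\le C\gamma X/\kappa+C\kappa Nv^2 .
\label{Ddot}
\end{equation}

Together with Eq.~(\ref{intX}), this proves Eq.~(\ref{stop}). For
Eq.~(\ref{aging}), observe that $\partial_t\ln\nu$ has zero mean under $\nu$
and changes by at most $Cv$ per flip, so that $|\partial_t\ln\nu|\le CNv$. The
nonnegative quantity $\rho(\ln u)$ vanishes initially, and its derivative is
$-\dot\Sigma-\rho(\partial_t\ln\nu)$. Hence
$\int_0^t\dot\Sigma\le CN\int_0^tv$. Since $\Psi(0)=D(0)=0$,
Eqs.~(\ref{intX}) and (\ref{Ddot}) give Eq.~(\ref{aging}), and the proof is
complete.

\bigskip
We now return to the experiments. This part is an interpretation and rests on
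further assumptions. We adopt the single-length picture of Ref.~\cite{Bert04},
keep $\tau_0$ constant, and neglect the residual dependence of the Ising model
on $K$ at fixed $T/T_g$. We also suppose that $\bar t$ has the form
(\ref{cross}), with parameters $\Delta_I$ and $\psi_I$. By Eq.~(\ref{growth}),
the total barrier is then $K+\Delta_I\ell^{\psi_I}$. A fit by a pure power of
$\ell$ measures its logarithmic slope,
\begin{equation}
\psi_{\rm app}=\psi_I\,\frac{\Delta_I\ell^{\psi_I}}{K+\Delta_I\ell^{\psi_I}} .
\label{app}
\end{equation}
When $K$ dominates, \emph{the fit returns $\Upsilon_0\simeq K/T_g$ and
$\psi_{\rm app}\simeq0$, whatever the true exponent}. A small fitted exponent
therefore does not constrain the droplet exponent through $\theta\le\psi$.

The same law bears on both protocols. Let $s$ be the sharpness of the memory
effect, defined by $t_2^{eff}/t_2\simeq1-s\,\Delta T/T$ for a small negative
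cycle of duration $t_2$. Since $d\ln\gamma/d\ln T=\kappa-3/2$,
\begin{equation}
s=\kappa-\frac32+s_I(\gamma t_2),\qquad
\frac{\partial s}{\partial\kappa}
=1-\Big(1-\frac{3}{2\kappa}\Big)\frac{\partial s_I}{\partial\ln t},
\end{equation}
where $s_I(t)$ is the sharpness of the Ising model with unit attempt rate. In
the activated regime of Eq.~(\ref{cross}), $\partial s_I/\partial\ln t$ tends
to $1+\psi_I\nu_cT/(T_g-T)$, so that a larger anisotropy makes the memory less
sharp. As for field changes, $\gamma$ does not depend on $H$. The experiment
therefore probes the Ising model at the much younger age $\gamma t_w$. The
coherence length is then smaller, and it grows faster because
$d\ln t/d\ln\ell$ increases with $\ell$. These are the trends reported in
Ref.~\cite{Bert04}.

For $t_w=10^3$\,s, the published parameters of Fe$_{0.5}$Mn$_{0.5}$TiO$_3$
correspond to a barrier of $14.6\,T_g$ at $0.72\,T_g$ ($\ell\simeq17$) and of
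$13.9\,T_g$ at $0.92\,T_g$ ($\ell\simeq49$). This is close to a constant of
300\,K. We do not claim that it is the anisotropy energy of the material,
which contains two kinds of quantum ions. Moreover, dynamic scaling above
$T_g$ at a nearby composition has been fitted with a constant attempt time of
$3\times10^{-13}$\,s~\cite{Jonsson05}, which does not point to so large a
barrier. A direct measurement of the single spin flip rate would decide the
matter.

Starting from the equation of motion of vector spins, we have thus derived the
dependence on a strong anisotropy that was previously left to fitting
parameters. One Ising model, with no adjustable constant, describes the
relaxation times at all sizes and the response to temperature and field
changes at all ages. The bounds are asymptotic in $K/T$, and we have not
evaluated their constants. They do not cover weakly anisotropic alloys, and
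they leave the Ising growth law $\bar t$ undetermined. They do show that, for
strongly anisotropic spins, ages should be measured in units of $1/\gamma$
before barrier exponents are extracted or compared with simulations.

\end{document}
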